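\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[The $k$-Hessian equation and complete intersections]{The $k$-Hessian Equation and the K\"ahler Cones of Complete Intersections}
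\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $(1,1)$-class on a polarized manifold contains a solution of the complex $k$-Hessian equation if and only if it is a K\"ahler class on very general $k$-dimensional complete intersections of large degree. This restriction theorem of Mehta--Ramanathan type determines the limit of the ample cones of such complete intersections, and it has a counterpart on every compact K\"ahler manifold. We also approximate solutions of Hessian equations uniformly by solutions of Monge--Amp\`ere equations on complete intersections. Further consequences concern the Hessian quotient equation, the weak Lefschetz property for K\"ahler cones, and pseudo-effective classes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of dimension $n$. Fix $1\leq k\leq n$ and put $r=n-k$. A real $(1,1)$-form $\alpha$ is \emph{$k$-admissible}, written $\alpha\in\Gamma^k_\omega$, if $\alpha^j\wedge\omega^{n-j}>0$ for $1\leq j\leq k$. The classes of closed $k$-admissible forms make up an open convex cone $\K_k\subset H^{1,1}(M,\mathbb R)$, and $\K_n$ is the K\"ahler cone. Given a closed real $(1,1)$-form $\chi$, set $\chi_u=\chi+\ddb u$. We study two equations.
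\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item The $k$-Hessian equation
\begin{equation}\label{eq:hessian}
\chi_u^k\wedge\omega^{n-k}=f\omega^n,\qquad\chi_u\in\Gamma^k_\omega,
\end{equation}
in which $f>0$ is smooth and the two sides have the same integral.
\item The Hessian quotient equation
\begin{equation}\label{eq:quotient}
\chi_u^k\wedge\omega^{n-k}=c\,\chi_u^l\wedge\omega^{n-l},\qquad\chi_u\in\Gamma^k_\omega,
\end{equation}
in which $1\leq l<k$, $c>0$, and the two sides have the same nonzero integral.
\end{enumerate}

For $k=n$, equation \eqref{eq:hessian} is the subject of Yau's theorem \cite{Yau}. For general $k$ it is solvable exactly when $[\chi]\in\K_k$, by the work of Hou--Ma--Wu \cite{HMW}, Dinew--Ko\l odziej \cite{DK} and Sz\'ekelyhidi \cite{Sz}. Equation \eqref{eq:quotient} is solvable under a subsolution condition \cite{SW,FLM,Sz}. Sz\'ekelyhidi \cite{Sz} and Murakami \cite{Mu} conjectured that these pointwise conditions can be tested by intersection numbers. Fu--Zhang--Zhang \cite{FZZ} settled the case $n=3$, $k=2$. Chen--Nie--Xu \cite{CNX} obtained uniform versions on projective manifolds, and Fu--Li--Zhang--Zhang then proved both conjectures.

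\begin{theorem}[Fu--Li--Zhang--Zhang {\cite[Section 1.3]{FLZZ}}]\label{thm:numerical}
Let $V$ range over the irreducible subvarieties of $M$, including $M$, and write $p=\dim V$.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item The class $[\chi]$ lies in $\K_k$ if and only if
\begin{equation}\label{eq:numerical}
\int_V\chi^j\wedge\omega^{p-j}>0\qquad\text{for all }V\text{ and }1\leq j\leq p-r.
\end{equation}
\item Equation \eqref{eq:quotient} has a smooth solution if and only if
\[
\int_V\Phi_j\wedge\omega^{p-j}>0\qquad\text{for all }V\text{ and }0\leq j\leq\min\{p-r,k-1\}.
\]
Here $\Phi_j=\frac{k!}{j!}\chi^j-c\frac{l!}{(j-k+l)!}\chi^{j-k+l}\wedge\omega^{k-l}$, and the second term is absent when $j<k-l$.
\end{enumerate}
\end{theorem}

For $k=n$, part (a) is due to Demailly--P\u aun \cite{DP}. In that case, when $M$ is projective and the class is rational, the numerical criterion is accompanied by a geometric one: by Kodaira's theorem, the Monge--Amp\`ere equation is solvable exactly in the ample classes. The purpose of this paper is to find the geometric meaning of solvability for $k<n$.

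We say that $(M,\omega)$ is \emph{polarized by $L$} if $L$ is an ample line bundle and $[\omega]=2\pi c_1(L)$. A \emph{complete intersection} of degree $(m_1,\ldots,m_r)$ will always mean a smooth $k$-fold $Y$ cut out transversally by divisors in $|m_1L|,\ldots,|m_rL|$. The inequalities \eqref{eq:numerical} are the Demailly--P\u aun inequalities on $Y$ for the cycles $V\cdot Y$. These are very special among the subvarieties of $Y$, so there is no formal reason for \eqref{eq:numerical} to make $[\chi]|_Y$ a K\"ahler class.

The question of which classes become ample on $Y$ has its own history. Koll\'ar \cite{Ko} and Wi\'sniewski \cite{Wi} found situations in which no new classes do. Hassett--Lin--Wang \cite{HLW} and Szendr\H{o}i \cite{Sze} showed that the ample cone can grow, and Ottem \cite{Ot} computed it for hypersurfaces in products of projective spaces. K\"uronya \cite{Ku} showed that ampleness on $Y$ forces a vanishing theorem on $M$. Our main theorem answers the question for every $M$ in the limit of large degree.

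\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a compact K\"ahler manifold, let $1\leq k<n$, and let $\chi$ be a closed real $(1,1)$-form. The following are equivalent.
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item $[\chi]\in\K_k$; that is, $\int_M\chi^k\wedge\omega^{n-k}>0$ and \eqref{eq:hessian} is solvable for every $f$.
\item There are smooth closed semipositive forms $\omega_1,\ldots,\omega_r\in[\omega]$ and a smooth function $u$ such that $\chi_u$ is positive definite at every point of $\supp\omega_1\cap\cdots\cap\supp\omega_r$.
\end{enumerate}
If $(M,\omega)$ is polarized, they are also equivalent to each of the following.
\begin{enumerate}[label=(\arabic*),leftmargin=2.4em,start=3]
\item $[\chi]|_Y$ is a K\"ahler class for some $k$-dimensional complete intersection $Y$.
\item There is $m_0$ such that $[\chi]|_Y$ is a K\"ahler class for a very general complete intersection $Y$ of any degree $(m_1,\ldots,m_r)$ with all $m_i\geq m_0$.
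\end{enumerate}
\end{theorem}

That (2) and (3) imply (1) is a short consequence of Theorem~\ref{thm:numerical}. The new content is that (1) implies (2) and (4), even though $\chi$ may have $r$ negative eigenvalues everywhere. The statement resembles the theorem of Mehta--Ramanathan \cite{MR}, by which stability of a vector bundle, and hence solvability of the Hermitian--Einstein equation, is detected on general complete intersection curves. Here the curves are replaced by $k$-folds.

The proof starts from a fact of linear algebra. Every Hermitian form has a unitary coframe such that, on the kernel of each covector, its characteristic polynomial is replaced by the derivative. We move all the mass of $\omega$ onto a fine system of real hypersurfaces whose complex tangent spaces are close to these kernels. Near these hypersurfaces a small oscillating potential makes $\chi$ very positive in the normal direction. H\"ormander's estimate then produces divisors of every large degree inside this region, and we repeat the process $r$ times.

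Several ingredients have precedents. The linear algebra is the theory of differentiators of Davis and Pereira \cite{Pe}. The oscillations are corrugations in the sense of Nash and Gromov \cite{Gr}. The construction of divisors in the complement of a region where the curvature vanishes goes back to Duval--Sibony \cite{DS} and Guedj \cite{Gu}. Tosatti observed that every K\"ahler class contains a closed positive current supported on a closed null set; see the account in \cite[Section 1.4]{FLZZ}. What we need in addition is control of the directions of the support, at every point and with no error term. This is provided by Proposition~\ref{prop:walls}.

For a complete intersection $Y$, let $\K(Y)\subset H^{1,1}(M,\mathbb R)$ be the set of classes that are K\"ahler on $Y$. When $k\geq3$, the Lefschetz theorem identifies $\K(Y)$ with the whole K\"ahler cone of $Y$.

\begin{corollary}\label{cor:cones}
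Let $(M,\omega)$ be polarized by $L$, and let $k<n$. Then $\K(Y)\subset\K_k$ for every $Y$, and each compact subset of $\K_k$ lies in $\K(Y)$ for very general $Y$ of all sufficiently large degrees. Moreover, an $\mathbb R$-divisor $D$ on $M$ is ample on a general complete intersection of every sufficiently large degree if and only if
\[
D^j\cdot L^{p-j}\cdot V>0
\]
for all irreducible $V\subset M$ and $1\leq j\leq p-r$, where $p=\dim V$.
\end{corollary}

The relation between the Hessian equation on $M$ and the Monge--Amp\`ere equation on $Y$ extends to their solutions.

\begin{theorem}\label{thm:solutions}
Let $(M,\omega)$ be polarized, let $k<n$ and $\lambda>0$, and let $f>0$ be smooth. Suppose that $u$ is a smooth solution of
\[
\chi_u^k\wedge\omega^{n-k}=e^{\lambda u}f\omega^n,\qquad\chi_u\in\Gamma^k_\omega.
\]
Given $\eps>0$, in every sufficiently large degree there is a nonempty Euclidean open set of complete intersections $Y$ with the following property. The class $[\chi]|_Y$ is K\"ahler, and the solution $v$ of
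\begin{equation}\label{eq:MA}
\chi_v^k=e^{\lambda v}f\omega^k,\qquad\chi_v>0\qquad\text{on }Y
\end{equation}
satisfies $\sup_Y|v-u|\leq\eps$.
\end{theorem}

The same method applies to the second equation.

\begin{theorem}\label{thm:quotient}
Let $(M,\omega)$ be polarized, and let $l<k<n$. If \eqref{eq:quotient} is solvable, then
\begin{equation}\label{eq:quotientY}
\chi_v^k=c\,\chi_v^l\wedge\omega^{k-l},\qquad\chi_v>0,
\end{equation}
is solvable on very general complete intersections of all sufficiently large degrees. Conversely, if \eqref{eq:quotientY} is solvable on one complete intersection, then \eqref{eq:quotient} is solvable.
\end{theorem}

In particular, the equation $\chi_u^k\wedge\omega^{n-k}=c\,\chi_u^{k-1}\wedge\omega^{n-k+1}$ is solvable exactly when the $J$-equation is solvable on complete intersection $k$-folds.

We close with the boundary case. Call a real $(1,1)$-current $T$ \emph{$k$-positive} if $T\wedge\gamma_1\wedge\cdots\wedge\gamma_{k-1}\wedge\omega^{r}\geq0$ for all smooth $\gamma_i\in\Gamma^k_\omega$.

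\begin{theorem}\label{thm:boundary}
Let $(M,\omega)$ be polarized, and let $2\leq k<n$.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item We have $\K(Y)=\K_n$ for every complete intersection $Y$ if and only if every nef class $\alpha$ which is not K\"ahler satisfies $\int_V\alpha^{p-r}\wedge\omega^r=0$ for some irreducible $V$ of dimension $p>r$.
\item If $[\chi]|_Y$ is pseudo-effective for every complete intersection $Y$, then $[\chi]$ contains a $k$-positive current. For $k=2$ the converse holds as well.
\end{enumerate}
\end{theorem}

We do not prove the converse in (b) for $k\geq3$, and we give no effective bound for the degrees in any of the statements above.

Section~2 collects the linear algebra and the facts about divisors and cycles that we use. Section~3 contains the construction. Theorems~\ref{thm:main} and~\ref{thm:solutions} are proved in Section~4, Corollary~\ref{cor:cones} and Theorem~\ref{thm:quotient} in Section~5, and Theorem~\ref{thm:boundary} in Section~6.

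\section{Preliminaries}

\subsection{Eigenvalues of restrictions}

We identify real $(1,1)$-forms with Hermitian forms, so that $\ii\,\xi\wedge\bar\xi$ corresponds to $v\mapsto|\xi(v)|^2$. Eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ are taken with respect to $\omega$. For a subspace $E$, we write $\omega_{E^\perp}$ for the form that sends $v$ to the squared length of its component orthogonal to $E$.

Let $\chi$ be a Hermitian form on a Hermitian space of dimension $d\geq k$, with characteristic polynomial $P_\chi(t)=(t\omega-\chi)^d/\omega^d$. The derivative $P_\chi^{(d-k)}$ has $k$ real roots, which we denote by
\[
\mu_1(\chi)\leq\cdots\leq\mu_k(\chi).
\]
They depend continuously on $\chi$. Since $\prod_i(t-\mu_i)=(t\omega-\chi)^k\wedge\omega^{d-k}/\omega^d$, we have
\begin{equation}\label{eq:mu}
\frac{\chi^j\wedge\omega^{d-j}}{\omega^d}=\binom kj^{-1}\sigma_j(\mu),\qquad 0\leq j\leq k,
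\end{equation}
where $\sigma_j$ is the $j$-th elementary symmetric function. Thus $\chi\in\Gamma^k_\omega$ if and only if $\mu_1(\chi)>0$. The closure of $\Gamma^k_\omega$ is given by $\mu_1\geq0$. For $d=k$, the $\mu_i$ are the eigenvalues.

\begin{lemma}[cf.\ Pereira \cite{Pe}]\label{lem:differentiator}
Let $d>k$, and let $e_1,\ldots,e_d$ be an orthonormal eigenbasis of $\chi$. If $\xi$ is a linear form with $|\xi(e_1)|=\cdots=|\xi(e_d)|\neq0$, then $\mu_i(\chi|_{\ker\xi})=\mu_i(\chi)$ for all $i$.
\end{lemma}

\begin{proof}
Let $\nu$ be a unit normal to $\ker\xi$, so that $|\langle\nu,e_b\rangle|^2=1/d$ for all $b$. Regard $\chi$ as an endomorphism. Cramer's rule gives
\[
\frac{P_{\chi|_{\ker\xi}}(t)}{P_\chi(t)}=\langle(t-\chi)^{-1}\nu,\nu\rangle=\frac1d\sum_b\frac1{t-\lambda_b}.
\]
Hence $P_{\chi|_{\ker\xi}}=P_\chi'/d$.
\end{proof}

\begin{lemma}\label{lem:compression}
Let $E,E'$ be $k$-planes in a Hermitian space, and suppose $-\Lambda\omega\leq\chi\leq\Lambda\omega$. Let $\eta>0$ and $A=2\Lambda+\Lambda^2/\eta$. If $\gamma\geq A\,\omega_{E^\perp}-\eta\omega$, then for $1\leq i\leq k$,
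\[
\lambda_i\bigl((\chi+\gamma)|_{E'}\bigr)\geq\lambda_i(\chi|_E)-2\eta,\qquad
\lambda_i\bigl((\chi-\gamma)|_{E'}\bigr)\leq\lambda_i(\chi|_E)+2\eta.
\]
\end{lemma}

\begin{proof}
Write $v=v'+v''$ with $v'\in E$ and $v''\perp E$. Then
\[
\chi(v)\geq\chi(v')-\eta|v'|^2-(\Lambda+\Lambda^2/\eta)|v''|^2.
\]
Therefore $\chi+\gamma\geq(\chi|_E\oplus\Lambda\omega|_{E^\perp})-2\eta\omega$. The $k$ smallest eigenvalues of the right side are $\lambda_i(\chi|_E)-2\eta$, so the min--max principle gives the first inequality. The second is the first one applied to $-\chi$.
\end{proof}

\subsection{Polyhedral systems}

\begin{definition}\label{def:system}
A \emph{polyhedral system} for $\omega$ is a finite family $(B_i,h_i)$ with the following properties. The $B_i$ are simply connected open sets, each contained in a coordinate ball, and they cover $M$. The function $h_i$ is smooth near $\overline{B_i}$ and satisfies $\omega+\ddb h_i=0$. Finally,
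\[
h_i<\varphi\ \text{ on }\partial B_i,\qquad\text{where }\varphi(x)=\max\{h_j(x):x\in B_j\}.
\]
The \emph{corner locus} $\Sigma$ is the set of points at which the maximum is attained by at least two indices.
\end{definition}

The boundary condition shows that $\varphi$ is continuous and that the sets $\{h_i=\varphi\}$ are compact in $B_i$. In particular $\Sigma$ is compact.

\begin{lemma}\label{lem:divisor}
Let $U$ be an open neighborhood of the corner locus of a polyhedral system.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item The class $[\omega]$ contains a smooth semipositive form with support in $U$.
\item If $(M,\omega)$ is polarized by $L$, then for every large $m$ there is a section of $mL$ with no zeros on $M\setminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there are $c>0$ and finitely many balls $O$ covering $M\setminus U$ such that, on each $O$, one function $h_i$ equals $\varphi$ and all the others are at most $\varphi-c$ wherever they are defined. We may also assume that $h_i\leq\varphi-2c$ on $\partial B_i$ for all $i$.

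Let $\widetilde\varphi\geq\varphi$ be the regularized maximum of the $h_i$, with a regularization parameter much smaller than $c$; see \cite[Chapter I, \S5.E]{De}. It is smooth, $\omega+\ddb\widetilde\varphi\geq0$, and $\widetilde\varphi=\varphi$ on each $O$. The form $\omega+\ddb\widetilde\varphi$ vanishes on these balls, which proves (a).

For (b), give $L$ a metric with curvature $\omega$. On $B_i$ there is a holomorphic frame $e_i$ of $L$ with $\log|e_i|^2=h_i$. Choose $\zeta_i\in C_c^\infty(B_i)$, $0\leq\zeta_i\leq1$, equal to $1$ near $\{h_i\geq\varphi-c\}$. The smooth section $\tau_m=\sum_i\zeta_ie_i^m$ of $mL$ satisfies
\[
|\bar\partial\tau_m|^2e^{-m\widetilde\varphi}\leq Ce^{-cm}.
\]
Fix $m'$ with $m'\omega+\operatorname{Ric}(\omega)\geq\omega$. For $m\geq m'$, H\"ormander's estimate \cite[Chapter VIII]{De} with the weight $(m-m')\widetilde\varphi$ gives $v_m$ with
\[
\bar\partial v_m=\bar\partial\tau_m,\qquad\int_M|v_m|^2e^{-m\widetilde\varphi}\omega^n\leq Ce^{-cm}.
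\]
Put $s_m=\tau_m-v_m$. On a ball $O$ where $\varphi=h_i$, the holomorphic function $s_m/e_i^m-1$ tends to zero in $L^2(O)$, hence locally uniformly. So $s_m$ has no zeros on $M\setminus U$ for large $m$.
\end{proof}

\subsection{Cycles on complete intersections}

Assume that $(M,\omega)$ is polarized. The next lemma is standard.

\begin{lemma}\label{lem:cycles}
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item Let $Y$ be a complete intersection and let $V\subset M$ be irreducible of dimension $p\geq r$. Then $[V]|_Y$ is represented by a nonzero effective $\mathbb Q$-cycle of dimension $p-r$ on $Y$.
\item Fix a degree in which all $m_iL$ are very ample. If $Y$ is very general and $Y_0$ is any complete intersection of this degree, then every subvariety of $Y$ is homologous in $M$ to a nonzero effective cycle on $Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Intersect $V$ successively with the Cartier divisors $D_1,\ldots,D_r$ defining $Y$, as in \cite[Chapter 2]{Fu}. At each step, a component $W$ not contained in $D_i$ contributes its proper intersection with $D_i$. A component contained in $D_i$ contributes the class of the ample bundle $m_iL|_W$. In both cases the contribution is a nonzero effective $\mathbb Q$-cycle on $W\cap D_i$.

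(b) The complete intersections of the given degree form a smooth projective family over an irreducible base $B$. Its relative Hilbert scheme has countably many irreducible components, each proper over $B$. Remove from $B$ the images of those which do not surject. A subvariety of a remaining fiber then belongs to a connected flat family which has a member in every fiber, and the class of the fundamental cycle in $M$ is constant in this family.
\end{proof}

\section{A restriction theorem for $(1,1)$-forms}

We first construct polyhedral systems whose corner loci lie near prescribed real hypersurfaces. Let $J$ be a finite set. For $j\in J$, let $\ell_j$ be a holomorphic function on an open set $V_j\subset M$, put $x_j=\Rea\ell_j$, and let $c_j\in C_c^\infty(V_j)$ be nonnegative. We assume that
\begin{equation}\label{eq:decomposition}
\omega=\sum_{j\in J}c_j\,\ii\,d\ell_j\wedge d\bar\ell_j,
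\end{equation}
and that at each point the covectors $dx_j$ with $c_j>0$ span the real cotangent space. Choose open sets $V_j'$ with $\supp c_j\subset V_j'\Subset V_j$. Note that $\ddb x_j^2=\frac12\ii\,d\ell_j\wedge d\bar\ell_j$.

\begin{proposition}\label{prop:walls}
Let $0<\delta<\frac12$. For every sufficiently small $\eps>0$, there is a polyhedral system for $\omega$ whose corner locus is contained in
\[
S_{\eps,\delta}=\bigcup_{j\in J}\bigl\{x\in V_j':\dist\bigl(x_j/\eps,\tfrac12+\mathbb Z\bigr)<\delta\bigr\}.
\]
\end{proposition}

\begin{proof}
Put $d_j=\dist(x_j,\eps\mathbb Z)$ and $\psi=-2\sum_jc_jd_j^2$. If the $c_j$ were constant, $\psi$ would already be a maximum of local solutions of $\omega+\ddb h=0$. We shall freeze the coefficients on cubes of size $\eps$. The resulting error is $O(\eps^3)$, and we separate overlapping cubes by constants of the larger order $\eps^{5/2}$.

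\emph{Step 1: the cubes.} Choose open sets $W_a'\Subset W_a$, $1\leq a\leq N$, subsets $J_a\subset J$ with $2n$ elements, and $c_0>0$, with the following properties. The $W_a'$ cover $M$, the functions $(x_j)_{j\in J_a}$ are real coordinates near $\overline{W_a}$, and $c_j\geq c_0$ on $W_a$ for $j\in J_a$. Let $\Lambda_a$ be the finite set of points $y\in W_a'$ such that $x_j(y)\in\eps\mathbb Z$ for all $j\in J_a$. For $y\in\Lambda_a$ and $x\in W_a$, put
\[
\|x-y\|_a=\max_{j\in J_a}|x_j(x)-x_j(y)|,
\]
and define
\[
Q_{a,y}=\{\|x-y\|_a\leq\eps/2\},\qquad B_{a,y}=\{\|x-y\|_a<\eps\}.
\]
For small $\eps$, the $B_{a,y}$ are cubes of diameter $O(\eps)$, relatively compact in $W_a$, and the $Q_{a,y}$ cover $M$.

\emph{Step 2: the functions.} Let $J(y)=\{j:c_j(y)>0\}$. For $j\in J(y)$, the set $V_j'$ contains a ball around $y$ whose radius is independent of $y$. On such a ball, the closed form
\[
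\omega-\sum_{j\in J(y)}c_j(y)\,\ii\,d\ell_j\wedge d\bar\ell_j
\]
vanishes at $y$. Take a local potential of it and subtract the pluriharmonic part of its second order Taylor polynomial at $y$. This gives a potential $\rho_y$ with $|\rho_y(x)|\leq C\dist(x,y)^3$, where $C$ is independent of $y$.

Consider the finitely many integer vectors $q=(q_j)_{j\in J(y)}$ such that $|\eps q_j-x_j(y)|\leq1$ for all $j$, and $\eps q_j=x_j(y)$ for $j\in J_a$. On $\overline{B_{a,y}}$ define
\[
h_{a,y,q}=a\,\eps^{5/2}-\rho_y-2\sum_{j\in J(y)}c_j(y)(x_j-\eps q_j)^2.
\]
Then $\omega+\ddb h_{a,y,q}=0$. Let $h_{a,y}=\max_qh_{a,y,q}$. For $|t|\leq\eps$ we have
\[
t^2-\dist(t,\eps\mathbb Z)^2=2\eps\,(|t|-\eps/2)_+.
\]
On $\overline{B_{a,y}}$ we also have $c_j-c_j(y)=O(\eps)$ and $d_j\leq\eps$. Hence
\begin{equation}\label{eq:expansion}
h_{a,y}=\psi+a\,\eps^{5/2}-4\eps\sum_{j\in J_a}c_j(y)\Bigl(|x_j-x_j(y)|-\frac\eps2\Bigr)_++O(\eps^3),
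\end{equation}
with a uniform error term.

The sum in \eqref{eq:expansion} vanishes on $Q_{a,y}$, and these cubes cover $M$. Thus the maximum $\varphi$ of all the functions $h_{a,y,q}$ satisfies $\varphi>\psi$ for small $\eps$. On the other hand, \eqref{eq:expansion} gives
\begin{equation}\label{eq:loss}
h_{a,y}\leq\psi+N\eps^{5/2}-4c_0\delta\eps^2+O(\eps^3)<\psi\quad\text{if }\|x-y\|_a\geq\bigl(\tfrac12+\delta\bigr)\eps.
\end{equation}
This applies on $\partial B_{a,y}$. So $(B_{a,y},h_{a,y,q})$ is a polyhedral system.

\emph{Step 3: the corner locus.} Let $x\notin S_{\eps,\delta}$. If $x\in B_{a,y}$, then $x\in V_j'$ for every $j\in J(y)$. Hence either $\|x-y\|_a\geq(\frac12+\delta)\eps$ or $x$ is an interior point of $Q_{a,y}$. In the first case $h_{a,y}(x)<\varphi(x)$ by \eqref{eq:loss}. For each $a$, the second case occurs for at most one $y$, and then
\[
h_{a,y}(x)=\psi(x)+a\,\eps^{5/2}+O(\eps^3).
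\]
Among these pairs $(a,y)$, the one with the largest $a$ therefore gives a strictly larger value than the others. For this pair, the maximizing $q$ is unique, because $x_j(x)/\eps\notin\frac12+\mathbb Z$ for all $j\in J(y)$. So $x$ is not in the corner locus.
\end{proof}

We call a subset $\F$ of the bundle $\Lambda^{1,1}_{\mathbb R}T^*M$ \emph{elliptic} if it is open and each fiber is stable under the addition of semipositive forms.

\begin{proposition}\label{prop:step}
Let $\F$ be elliptic, let $K\subset M$ be compact, and let $\gamma$ be a continuous real $(1,1)$-form. Suppose that at each $x\in K$ there are a unitary coframe $\xi_1,\ldots,\xi_n$ and a number $B>0$ such that
\[
\gamma(x)+B\ii\,\xi_a\wedge\bar\xi_a\in\F,\qquad1\leq a\leq n.
\]
Then there are a smooth function $w$, as small as we like in $C^0$, and a polyhedral system with corner locus $\Sigma$, such that $\gamma+\ddb w\in\F$ at every point of $K\cap\Sigma$.
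\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of $(1,0)$-covectors $\xi$, based at any point $x$, such that either $x\notin K$ or $\gamma(x)+B\ii\,\xi\wedge\bar\xi\in\F$ for some $B>0$. This set is open and invariant under $\mathbb C^*$. Each fiber $\mathcal C_x$ contains a unitary coframe.

We claim that there is a decomposition \eqref{eq:decomposition}, with the spanning property stated after it, in which $d\ell_j$ takes values in $\mathcal C$ on all of $V_j$. Fix $x$. Since $\mathcal C_x$ is open and nonempty, it contains covectors $\xi_b'$ such that the forms $\ii\,\xi_b'\wedge\bar\xi_b'$ are a basis of $\Lambda^{1,1}_{\mathbb R}T_x^*M$. For small $t>0$, the positive form $\omega-t\sum_b\ii\,\xi_b'\wedge\bar\xi_b'$ has a unitary coframe close to the given one, and hence in $\mathcal C_x$. So $\omega(x)$ is a combination, with strictly positive coefficients, of forms $\ii\,\xi\wedge\bar\xi$ with $\xi\in\mathcal C_x$ which span $\Lambda^{1,1}_{\mathbb R}T_x^*M$. List each $\xi$ together with $\ii\,\xi$ and halve the coefficients. The real parts of the listed covectors then span the real cotangent space.

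Extend these covectors as differentials of holomorphic functions. Near $x$ the differentials remain in $\mathcal C$, and both spanning properties persist. The coefficients therefore extend to smooth positive functions which represent $\omega$ near $x$. A partition of unity proves the claim.

Choose $V_j'$ as before, and cutoff functions $\zeta_j\in C_c^\infty(V_j)$ with $0\leq\zeta_j\leq1$ and $\zeta_j=1$ on $V_j'$. By compactness and ellipticity there are $B,\tau>0$ such that
\begin{equation}\label{eq:margin}
\gamma+B\ii\,d\ell_j\wedge d\bar\ell_j-2\tau\omega\in\F\qquad\text{on }K\cap\overline{V_j'},\quad j\in J.
\end{equation}
Take $\tau'>0$ with $\tau'\sum_j\zeta_j\ii\,d\ell_j\wedge d\bar\ell_j\leq\tau\omega$. For sufficiently small $\delta>0$ there is a smooth $1$-periodic function $\phi$ with $\phi''\geq-\tau'$ everywhere and $\phi''\geq B$ within distance $\delta$ of $\frac12+\mathbb Z$. Fix such $\delta$ and $\phi$, and put
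\[
w=4\eps^2\sum_j\zeta_j\,\phi(x_j/\eps).
\]
Then $w=O(\eps^2)$ and
\[
\ddb w=\sum_j\zeta_j\,\phi''(x_j/\eps)\,\ii\,d\ell_j\wedge d\bar\ell_j+O(\eps).
\]
If $\eps$ is small, then at a point of the $j$-th set in the union $S_{\eps,\delta}$ we have
\[
\ddb w\geq B\ii\,d\ell_j\wedge d\bar\ell_j-2\tau\omega.
\]
By \eqref{eq:margin}, $\gamma+\ddb w\in\F$ on $K\cap S_{\eps,\delta}$. Proposition~\ref{prop:walls} completes the proof.
\end{proof}

We can now state the result from which all our theorems follow. It produces subsolutions and supersolutions on the same set.

\begin{theorem}\label{thm:restriction}
Let $k<n$, let $\chi$ be a continuous real $(1,1)$-form, and let $\eta>0$. There are a smooth function $w$ with $|w|<\eta$ and open sets $U_1,\ldots,U_r$, each containing the corner locus of a polyhedral system, with the following property. For every $x\in U_1\cap\cdots\cap U_r$, every complex $k$-plane $E'\subset T_xM$, and $1\leq i\leq k$,
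\begin{equation}\label{eq:restriction}
\lambda_i(\chi_w|_{E'})>\mu_i(\chi(x))-\eta,\qquad
\lambda_i(\chi_{-w}|_{E'})<\mu_i(\chi(x))+\eta.
\end{equation}
\end{theorem}

\begin{proof}
Put $\eta'=\eta/3$. Choose $\Lambda>0$ with $-\Lambda\omega\leq\chi\leq\Lambda\omega$, and set
\[
A_s=(2n+1)^{r-s}\bigl(2\Lambda+\Lambda^2/\eta'\bigr),\qquad0\leq s\leq r.
\]
Let $\F_s$ consist of the forms $\gamma$, based at any point $x$, for which there is a subspace $E\subset T_xM$ of codimension $s$ such that
\[
\max_i|\mu_i(\chi|_E)-\mu_i(\chi(x))|<\eta'\qquad\text{and}\qquad\gamma>A_s\,\omega_{E^\perp}-\eta'\omega.
\]
Each $\F_s$ is elliptic, and $\F_0$ contains the zero section.

We check that, for $s<r$, every $\gamma\in\F_s$ satisfies the pointwise hypothesis of Proposition~\ref{prop:step} for $\F_{s+1}$. Let $E$ be a subspace associated with $\gamma$. Complete an orthonormal eigenbasis of $\chi|_E$ to an orthonormal basis $e_1,\ldots,e_n$ of $T_xM$, and define a unitary coframe by
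\[
\xi_a(e_b)=n^{-1/2}\exp(2\pi\ii\,ab/n).
\]
By Lemma~\ref{lem:differentiator}, the subspace $E_a=E\cap\ker\xi_a$ satisfies $\mu_i(\chi|_{E_a})=\mu_i(\chi|_E)$. Write a vector as $v=v_1+v_2+v_3$, with $v_1\in E_a$, $v_2\in E\cap E_a^\perp$ and $v_3\in E^\perp$. The restriction of $\xi_a$ to $E$ has squared norm at least $1/n$, so
\[
|v_2|^2\leq n|\xi_a(v_2)|^2\leq2n\bigl(|\xi_a(v)|^2+|v_3|^2\bigr).
\]
Consequently
\[
\omega_{E_a^\perp}\leq(2n+1)\bigl(\omega_{E^\perp}+\ii\,\xi_a\wedge\bar\xi_a\bigr).
\]
This gives $\gamma+A_s\ii\,\xi_a\wedge\bar\xi_a\in\F_{s+1}$ for every $a$, as required.

Start with $w_0=0$ and $K_0=M$. Suppose that $\ddb w_s\in\F_s$ on $K_s=\Sigma_1\cap\cdots\cap\Sigma_s$. Apply Proposition~\ref{prop:step} to $\F_{s+1}$, $K_s$ and $\ddb w_s$. We obtain a corner locus $\Sigma_{s+1}$ and a function $w_{s+1}$ with $|w_{s+1}-w_s|<\eta/r$ such that $\ddb w_{s+1}\in\F_{s+1}$ on $K_s\cap\Sigma_{s+1}$.

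After $r$ steps, $w=w_r$ satisfies $\ddb w\in\F_r$ on $\Sigma_1\cap\cdots\cap\Sigma_r$. The same holds on $U_1\cap\cdots\cap U_r$ if the $U_i$ are small enough neighborhoods of the compact sets $\Sigma_i$. A subspace $E$ of codimension $r$ is a $k$-plane, so $\mu_i(\chi|_E)=\lambda_i(\chi|_E)$. Lemma~\ref{lem:compression}, with $\eta'$ in place of $\eta$, now gives \eqref{eq:restriction}.
\end{proof}

\begin{corollary}\label{cor:restriction}
Suppose in addition that $(M,\omega)$ is polarized. There is $m_0$ such that, in every degree with all $m_i\geq m_0$, a nonempty Euclidean open set of complete intersections $Y$ lie in $U_1\cap\cdots\cap U_r$. On each of them, \eqref{eq:restriction} holds with $E'=T_xY$ at every $x\in Y$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:divisor}(b), the sections of $m_iL$ without zeros on the compact set $M\setminus U_i$ form a nonempty open set when $m_i$ is large. We may take $m_iL$ very ample. By Bertini's theorem, a general $r$-tuple in the product of these open sets cuts out a complete intersection transversally.
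\end{proof}

\section{The $k$-Hessian equation on complete intersections}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). After changing the representative we have $\chi\in\Gamma^k_\omega$. Apply Theorem~\ref{thm:restriction} with $\eta<\min_M\mu_1(\chi)$. At each point of $U_1\cap\cdots\cap U_r$, the form $\chi_w$ is positive on every $k$-plane, and so it is positive definite. Lemma~\ref{lem:divisor}(a) provides semipositive forms $\omega_i\in[\omega]$ supported in $U_i$. This proves (2).

Assume (2), and choose $c>0$ with $\chi_u\geq c\,\omega$ on the intersection of the supports. For $V$ and $j$ as in \eqref{eq:numerical}, Stokes' theorem gives
\[
\int_V\chi^j\wedge\omega^{p-j}=\int_V\chi_u^j\wedge\omega^{p-r-j}\wedge\omega_1\wedge\cdots\wedge\omega_r\geq c^j\int_V\omega^p>0.
\]
Theorem~\ref{thm:numerical}(a) yields (1).

Now let $(M,\omega)$ be polarized, and assume (1). With $w$ as above, Corollary~\ref{cor:restriction} gives, in every sufficiently large degree, a complete intersection $Y_0$ on which $\chi_w$ is a K\"ahler form. Let $Y$ be very general of the same degree, and let $W\subset Y$ be irreducible of dimension $d$. By Lemma~\ref{lem:cycles}(b), $W$ is homologous in $M$ to a nonzero effective cycle on $Y_0$. Hence
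\[
\int_W\chi^j\wedge\omega^{d-j}>0,\qquad1\leq j\leq d.
\]
By the theorem of Demailly--P\u aun on $Y$, the class $[\chi]|_Y$ is K\"ahler. Thus (1) implies (4), which clearly implies (3).

Finally, assume (3). Let $V$ and $j$ be as in \eqref{eq:numerical}, and let $Z$ be the effective cycle on $Y$ given by Lemma~\ref{lem:cycles}(a). Then
\begin{equation}\label{eq:transfer}
\frac{m_1\cdots m_r}{(2\pi)^r}\int_V\chi^j\wedge\omega^{p-j}=\int_Z\chi^j\wedge\omega^{p-r-j}>0,
\end{equation}
and (1) follows from Theorem~\ref{thm:numerical}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solutions}]
Write $\mu_i=\mu_i(\chi_u)$. By \eqref{eq:mu}, these functions are positive and their product is $e^{\lambda u}f$. Choose $0<\eta<\min\{\eps/4,\min_M\mu_1\}$ so small that on $M$
\[
\prod_i(\mu_i-\eta)\geq e^{\lambda(u-\eps/2)}f,\qquad\prod_i(\mu_i+\eta)\leq e^{\lambda(u+\eps/2)}f.
\]
Let $w$ and $Y$ be given by Theorem~\ref{thm:restriction} and Corollary~\ref{cor:restriction}, applied to $\chi_u$. Then $\chi_{u+w}$ is a K\"ahler form on $Y$. By the Aubin--Yau theorem \cite{Au,Yau}, equation \eqref{eq:MA} has a unique solution $v$.

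At a minimum point of $v-u-w$ on $Y$, we have $\chi_v\geq\chi_{u+w}$ on $TY$. The first inequality in \eqref{eq:restriction} gives $e^{\lambda v}f\geq\prod_i(\mu_i-\eta)$, so $v-u\geq-\eps/2$ at that point. Since $|w|<\eta$, it follows that $v-u\geq-\eps/2-2\eta$ on $Y$.

At a maximum point of $v-u+w$, we have $0<\chi_v\leq\chi_{u-w}$ on $TY$. The second inequality in \eqref{eq:restriction} gives $e^{\lambda v}f\leq\prod_i(\mu_i+\eta)$. In the same way we obtain $v-u\leq\eps/2+2\eta$ on $Y$.
\end{proof}

\section{Consequences for ample cones and quotient equations}

\subsection{The limit of the ample cones}

\begin{proof}[Proof of Corollary~\ref{cor:cones}]
The inclusion $\K(Y)\subset\K_k$ is the implication from (3) to (1) in Theorem~\ref{thm:main}. A compact subset of the open convex cone $\K_k$ lies in the convex hull of finitely many classes in $\K_k$. Apply (4) to each of them and use the convexity of $\K(Y)$.

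By Theorem~\ref{thm:numerical}(a), the inequalities for $D$ say that $[D]\in\K_k$. They are therefore necessary. If they hold, then $[D]$ is a convex combination of finitely many rational divisor classes in $\K_k$. In every large degree, each of these is ample on some complete intersection. Ampleness of a line bundle is a Zariski open condition in a projective family, so they are all ample on a general one. The same is then true of $D$.
\end{proof}

\begin{remark}
Suppose that a compact connected group of holomorphic isometries acts transitively on $M$. By averaging, a class lies in $\K_k$ exactly when its invariant representative is $k$-admissible. For example, take $M=(\mathbb P^1)^n$ and $L=\mathcal O(1,\ldots,1)$. Then $\mathcal O(a_1,\ldots,a_n)$ is ample on general complete intersection $k$-folds of large degree if and only if
\[
\sigma_1(a)>0,\quad\ldots,\quad\sigma_k(a)>0.
\]
So G\aa rding's cone is a limit of ample cones. For $M=\mathbb P^1\times\mathbb P^k$ and $L=\mathcal O(d,e)$, the closure of $\K_k$ is spanned by $\mathcal O(1,0)$ and $\mathcal O(-d,ke)$, in agreement with Ottem's computation \cite{Ot}.
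\end{remark}

\subsection{The Hessian quotient equation}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
The class of a complete intersection is a positive multiple of $[\omega]^r$. So the two sides of \eqref{eq:quotientY} have the same integral, and Theorem~\ref{thm:numerical}(b) applies on $Y$ with the same forms $\Phi_j$.

Suppose that \eqref{eq:quotient} is solvable, and replace $\chi$ by the solution. By \eqref{eq:mu}, the positive functions $\mu_i=\mu_i(\chi)$ satisfy $c\,\sigma_{k-l}(\mu_1^{-1},\ldots,\mu_k^{-1})=\binom kl$. Thus $\lambda=\mu$ satisfies
\begin{equation}\label{eq:subsolution}
c\,\sigma_{k-l}\bigl((\lambda_j^{-1})_{j\neq i}\bigr)<\binom kl,\qquad1\leq i\leq k.
\end{equation}
By compactness and monotonicity there is $0<\eta<\min_M\mu_1$ such that \eqref{eq:subsolution} holds at each point of $M$ whenever $\lambda_j>\mu_j-\eta$ for all $j$. Corollary~\ref{cor:restriction} gives, in every large degree, a complete intersection $Y_0$ on which $\chi_w$ is K\"ahler and its eigenvalues satisfy \eqref{eq:subsolution}. The latter condition says exactly that
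\[
k\chi_w^{k-1}-c\,l\,\chi_w^{l-1}\wedge\omega^{k-l}>0\qquad\text{on }Y_0.
\]
By the existence theorem of Fang--Lai--Ma \cite{FLM}, equation \eqref{eq:quotientY} is solvable on $Y_0$. The inequalities of Theorem~\ref{thm:numerical}(b) therefore hold on $Y_0$. By Lemma~\ref{lem:cycles}(b) they hold on a very general $Y$ of the same degree, and \eqref{eq:quotientY} is solvable there.

Conversely, if \eqref{eq:quotientY} is solvable on some $Y$, then these inequalities hold on $Y$. Lemma~\ref{lem:cycles}(a) transfers them to $M$, exactly as in \eqref{eq:transfer}. Theorem~\ref{thm:numerical}(b) then gives a solution of \eqref{eq:quotient}.
\end{proof}

\section{The boundary case}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(a)]
By Theorem~\ref{thm:main}, $\K_k$ is the union of the cones $\K(Y)$, each of which contains $\K_n$. So they all equal $\K_n$ if and only if $\K_k=\K_n$. Since both cones are open and convex, this happens if and only if $\K_k$ contains no nef class which is not K\"ahler.

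Let $\alpha$ be nef, and choose $C>0$ such that $C[\omega]-\alpha$ is K\"ahler. For $1\leq j\leq p-r$ we have
\[
0\leq\int_V\alpha^{p-r}\wedge\omega^r\leq C^{p-r-j}\int_V\alpha^j\wedge\omega^{p-j}.
\]
By Theorem~\ref{thm:numerical}(a), $\alpha\notin\K_k$ if and only if $\int_V\alpha^{p-r}\wedge\omega^r=0$ for some $V$ of dimension $p>r$.
\end{proof}

Part (b) uses the supersolution in Theorem~\ref{thm:restriction}. We first record a duality lemma of Lamari type \cite{La}. Let $\mathcal D$ be the set of smooth real $(n-1,n-1)$-forms $G$ such that $\gamma\wedge G\geq0$ for every $\gamma\in\Gamma^k_\omega$ at every point. These forms are semipositive. Let $\mathcal E$ be the cone of real $(1,1)$-currents which pair nonnegatively with $\mathcal D$. By G\aa rding's inequality \cite{Ga}, the currents in $\mathcal E$ are $k$-positive.

Suppose $k\geq2$. The norm of a $k$-admissible form is then bounded by its trace, so $\mathcal D$ contains all smooth forms that are $C^0$-close to $\omega^{n-1}$. It follows that the mass of $T\in\mathcal E$ is at most $C\int_MT\wedge\omega^{n-1}$.

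\begin{lemma}\label{lem:duality}
Let $k\geq2$ and $\int_M\chi\wedge\omega^{n-1}>0$. If no current of the form $\chi+\ddb\varphi$ belongs to $\mathcal E$, then there is a smooth function $u$ with $\mu_1(\chi_u)<0$ everywhere.
\end{lemma}

\begin{proof}
The set $\mathcal S$ of currents $T\in\mathcal E$ with $\int_MT\wedge\omega^{n-1}=\int_M\chi\wedge\omega^{n-1}$ is convex and weakly compact. It does not meet the closed affine space of currents $\chi+\ddb\varphi$. The Hahn--Banach theorem gives a smooth form $G$ with $\partial\bar\partial G=0$ and
\[
\int_M\chi\wedge G<\min_{T\in\mathcal S}\int_MT\wedge G.
\]
After adding a multiple of $\omega^{n-1}$, we may assume that the minimum is zero. Testing against currents supported at a point shows that $G\in\mathcal D$. Adding a further small positive multiple of $\omega^{n-1}$, we obtain a strictly positive $G\in\mathcal D$ with $\partial\bar\partial G=0$ and $\int_M\chi\wedge G<0$.

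The elliptic operator $u\mapsto\ddb u\wedge G$ has index zero and its kernel consists of the constants. Its image is therefore the space of top degree forms with integral zero. So there is $u$ such that $\chi_u\wedge G$ is a negative multiple of $\omega^n$. Then $\chi_u$ lies outside the closure of $\Gamma^k_\omega$ at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(b)]
Assume that $[\chi]$ is pseudo-effective on every complete intersection. Then $\int_M\chi\wedge\omega^{n-1}\geq0$. By the mass bound above, it suffices to show that $[\chi+t\omega]$ meets $\mathcal E$ for every $t>0$.

Suppose that this fails for some $t$. Lemma~\ref{lem:duality} gives a smooth form $\theta\in[\chi+t\omega]$ with $\max_M\mu_1(\theta)<0$. By Corollary~\ref{cor:restriction}, there are a function $w$ and a complete intersection $Y$ such that $\theta_{-w}|_Y$ has a negative eigenvalue at every point. By assumption, $\theta_{-w}+\ddb\varphi\geq0$ on $Y$ for some quasi-plurisubharmonic function $\varphi$. Through a maximum point of $\varphi$, choose a small holomorphic disc in $Y$ on which $\theta_{-w}$ is negative. Then $\varphi$ is strictly subharmonic on this disc and has an interior maximum, a contradiction.

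For the converse, let $k=2$ and suppose that $[\chi]$ contains a $2$-positive current. Put $q(\alpha,\beta)=\int_M\alpha\wedge\beta\wedge\omega^{n-2}$. Then $q(\chi,\beta)\geq0$ for all $\beta\in\K_2$. Let $Y$ be a complete intersection surface and let $\kappa$ be a K\"ahler class on $Y$. Restriction to $Y$ multiplies $q$ by a positive constant. By the Hodge index theorem, we can write $\kappa=\beta|_Y+\kappa'$, where $\beta\in H^{1,1}(M,\mathbb R)$, the class $\kappa'$ is orthogonal to all classes coming from $M$, and $\int_Y(\kappa')^2\leq0$.

It follows that $q(\beta,\beta)>0$ and $q(\beta,\omega)>0$. For a prime divisor $D\subset M$, the number $q(\beta,[D])$ is a positive multiple of $\int_Y\kappa\wedge[D]|_Y$, which is positive by Lemma~\ref{lem:cycles}(a). Hence $\beta\in\K_2$ by Theorem~\ref{thm:numerical}(a), and
\[
\int_Y\chi\wedge\kappa=\int_Y\chi\wedge\beta\geq0.
\]
On a K\"ahler surface the pseudo-effective cone is dual to the K\"ahler cone \cite{La,Bo}. So $[\chi]|_Y$ is pseudo-effective.
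\end{proof}

\end{document}
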